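\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}

\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\bZ{{\mathbb Z}}
\def\Pic{\mathrm{Pic}}
\def\ev{\mathrm{ev}}
\def\ord{\operatorname{ord}}
\def\oM{\overline{M}}
\def\wt{\widetilde}

\subjclass[2020]{Primary: 14H10. Secondary: 14J45, 14G17.}

\title[Rational curves on del Pezzo threefolds of degree one]{Rational curves on del Pezzo threefolds of degree one \\ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of the moduli spaces of rational curves on every smooth del Pezzo threefold of degree $1$, in every characteristic. In each degree $d\geq 2$ there is exactly one component of birational maps. Multiple covers of lines form one further component, except on the weighted Fermat sextic in characteristic $5$, where they form two.
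\end{abstract}

\maketitle

\section{Introduction}

A smooth Fano variety is covered by rational curves, whatever the characteristic of the ground field. The first questions about the moduli spaces of these curves concern their dimensions and their irreducible components. Harris, Roth, and Starr \cite{HRS04} introduced an induction on the degree, driven by Bend and Break, which answers these questions for general hypersurfaces of low degree. Coskun and Starr \cite{CS09} adapted it to all smooth cubic hypersurfaces of dimension at least $4$. Geometric Manin's conjecture, formulated by Lehmann and Tanimoto in \cite{LT19} and in characteristic $p$ in \cite{LT26}, predicts the answer in general.

Let $X$ be a del Pezzo threefold of Picard rank $1$, so that $\Pic(X)=\bZ H$ with $H$ ample and $-K_X=2H$. In characteristic $0$ its rational curves were classified in \cite{LT19} when $H^3\geq2$, following work of Starr and of Castravet \cite{Cas04}. The case $H^3=1$ was treated by Shimizu and Tanimoto \cite{ST22}. They proved that $\oM_{0,0}(X,d)$ has two components for every $d\geq2$, provided that the characteristic is $0$ and $X$ is general in moduli. Their proof relies on Tikhomirov's study of lines \cite{Tik81} and on the results of \cite{BLRT22}. Subsequently Burke and Jovinelly \cite{BJ22} classified the families of free curves on smooth complex Fano threefolds, and Okamura \cite{Oka22} treated del Pezzo manifolds of dimension at least $4$ in characteristic $0$.

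Much less is known in characteristic $p$, where a dominant family of rational curves need not contain a free curve. Del Pezzo surfaces are studied in \cite{BLRT23}, whose classification of components assumes $p\geq11$ in degree $1$. Kitagawa \cite{Kit26}, using dimension estimates of Glas, treats smooth cubic hypersurfaces for $p\neq2,3$. He obtains irreducibility in dimension at least $4$, and generic freeness for cubic threefolds.

In this paper we remove both hypotheses from the theorem of Shimizu and Tanimoto. Exactly one threefold behaves differently. We say that $X$ is \emph{exceptional} if the characteristic is $5$ and $X$ is isomorphic to
\[
\{w^2=z^3+x_0^6+x_1^6+x_2^6\}\subset\bP(1,1,1,2,3).
\]
For $d\geq2$ let $\cN_d\subset\oM_{0,0}(X,d)$ be the closure of the locus of maps $\bP^1\to X$ whose image is a line, i.e., a rational curve of $H$-degree $1$.

\begin{theo}\label{theo:main}
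Let $X$ be a smooth Fano threefold with $\Pic(X)=\bZ H$, $-K_X=2H$, and $H^3=1$ over an algebraically closed field of any characteristic. For every $d\geq 2$ the space $\oM_{0,0}(X,d)$ has pure dimension $2d$, and
\[
\oM_{0,0}(X,d)=\cR_d\cup\cN_d
\]
with the following properties.
\begin{enumerate}
\item $\cR_d$ is irreducible. Its general member is a free map $\bP^1\to X$ which is birational onto its image. The evaluation map of its universal curve has irreducible general fiber.
\item If $X$ is not exceptional, then $\oM_{0,0}(X,1)$ and $\cN_d$ are irreducible and generically parametrize free curves.
\item If $X$ is exceptional, then $\oM_{0,0}(X,1)$ and $\cN_d$ have exactly two components each, and no line is free.
\end{enumerate}
In particular $\oM_{0,0}(X,d)$ has three components if $X$ is exceptional, and two otherwise.
\end{theo}

In characteristic $0$ this overlaps with \cite{BJ22}, so the main contribution is in positive characteristic, including $2$, $3$, and $5$. We note that the smooth members of $|H|$ on the exceptional threefold are isomorphic to the unique non-$F$-split del Pezzo surface of degree $1$ in characteristic $5$; see \cite{MW25}.

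Generic smoothness and the classification of $a$-covers are not available here. We begin instead by showing that, unless $X$ is exceptional, a general singular member of $|H|$ has one singular point, of type $A_1,\dots,A_4$ or $D_4$. A count in the root system $E_8$ then proves that the variety of lines is irreducible. Next we show that the lines meeting a general line form an irreducible curve. The idea of applying the Hodge index theorem to this curve, and of singling out the pairs of lines which meet two or three times, is taken from \cite{ST22}. There those pairs are controlled using the generality of $X$, and we replace this step by a numerical estimate. The dimension count and the degeneration to unions of lines follow \cite{HRS04}, \cite{CS09}, and \cite{LT19}.

The paper is organized as follows. Section~\ref{sec:prelim} collects background, and Section~\ref{sec:singular} describes the singular members of $|H|$. Sections~\ref{sec:lines} and~\ref{sec:conics} treat lines and conics. The proof of Theorem~\ref{theo:main} is completed in Section~\ref{sec:higher}, and Section~\ref{sec:applications} gives two applications.

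\medskip
\noindent
{\bf Notation}: The field $k$ is algebraically closed of characteristic $p\geq0$, and $X$ is as in Theorem~\ref{theo:main}. Components are irreducible components. We put $\cR_1=\oM_{0,0}(X,1)$. For a component $M$ of $\oM_{0,0}(X,d)$, we denote by $M^{(1)}\subset\oM_{0,1}(X,d)$ its universal curve. The fiber of $\ev:\oM_{0,1}(X,d)\to X$ over $x$ is $M_{d,x}$.

\section{Preliminaries}\label{sec:prelim}

In any characteristic, $\oM_{0,n}(X,d)$ is the projective coarse space of an algebraic stack with finite diagonal \cite{AO01}. Every component of $\oM_{0,0}(X,d)$ has dimension at least $2d$. We call a stable map $f$ \emph{unobstructed} if $H^1(f^*T_X)=0$. It is then a smooth point of the stack, so it lies on only one component. Attaching a free curve to an unobstructed map gives an unobstructed map. The \emph{boundary} is the locus of maps with reducible domain. On the stack it is locally defined by one equation.

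We use Bend and Break in the following form.

\begin{lemm}\label{lemm:bb}
A complete curve in $\oM_{0,0}(X,d)$ whose members all pass through two fixed distinct points meets the boundary.
\end{lemm}

\begin{proof}
Otherwise, after a base change, we have a $\bP^1$-bundle $P\to B$ and a map $f:P\to X$ contracting two disjoint sections. Their self-intersections add up to $0$, so $f(P)$ is a curve by the Hodge index theorem. After another base change, $f$ contracts a third section disjoint from both. Then $P=B\times\bP^1$ and $f$ factors through $\bP^1$, so the family is constant.
\end{proof}

We also need the following results, valid in all characteristics.

\begin{theo}\label{theo:quoted}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 3.5]{HK85})} If the general tangent line of an integral plane curve of degree at least $2$ has order of contact $q>2$, then $q$ is the inseparable degree of the Gauss map.
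\item \textup{(\cite[Proposition 3.7]{Par86})} For $p>2$, a smooth plane curve of degree $p+1$ all of whose points are flexes is projectively equivalent to the Fermat curve.
\item \textup{(\cite{HW81})} A normal Gorenstein projective surface with ample anticanonical class either has Du Val singularities or is a cone over an elliptic curve.
\item \textup{(\cite{Art74})} A flat proper family of surfaces with Du Val singularities over $k[[\tau]]$ has a simultaneous minimal resolution, as an algebraic space, after a finite base change.
\end{enumerate}
\end{theo}

By the classification of del Pezzo varieties (\cite{Meg98}, \cite[Theorem 3.3]{KT24}), $X$ is the hypersurface in $\bP(1,1,1,2,3)$ defined by
\[
F=w^2+a_1zw+a_3w-z^3-a_2z^2-a_4z-a_6,
\]
where $a_i\in k[x_0,x_1,x_2]$ is a form of degree $i$. The system $|H|$ has one base point $o=(0:0:0:1:1)$ and defines $\pi:X\setminus\{o\}\to\bP^2$. The closure $E_y$ of the fiber over $y$ is a Weierstrass cubic with origin $o$. For a line $L\subset\bP^2$, let $S_L\in|H|$ be the corresponding surface. It is smooth at $o$.

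A line of $X$ through $o$ is a singular fiber $E_y$, and we call it \emph{vertical}. Every other line is \emph{horizontal}. It maps isomorphically onto a line $L$, and is given by expressing $z$ and $w$ as forms of degrees $2$ and $3$ on $L$.

A smooth $S\in|H|$ is a del Pezzo surface of degree $1$. We give $H^\perp\subset\Pic(S)$ the form $(v,v')=-v\cdot v'$, which makes it the lattice $E_8$, and we denote its set of $240$ roots by $\Phi$. The horizontal lines in $S$ are the $(-1)$-curves $l_r\sim H+r$ with $r\in\Phi$, and $l_r\cdot l_{r'}=1-(r,r')$. Each of them has intersection number $1$, $2$, and $3$ with exactly $126$, $56$, and $1$ of the others, respectively.

Finally we recall the first steps of Tate's algorithm \cite{Tat75}. Let $t$ be a coordinate on $L$. Suppose that the general fiber over $L$ is smooth, that the fiber at $t=0$ is $w^2=z^3$, and that $S_L$ is singular at the cusp. Let $Q(t,z,w)$ be the quadratic part of the equation. If $Q$ is not a square, the singularity is $A_1$ or $A_2$. Otherwise we may assume $Q=w^2$, and the singularity is not of type $A$. It is $D_4$ exactly when the cubic part of the equation, restricted to $w=0$, has three distinct roots.

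\section{Singular members of $|H|$}\label{sec:singular}

Let $\Sigma=\{F=F_z=F_w=0\}$ be the set of singular points of the curves $E_y$. It does not contain $o$, and $\pi$ is injective on it. Since $X$ is smooth, we have a finite morphism to the dual plane
\[
\gamma=(F_{x_0}:F_{x_1}:F_{x_2}):\Sigma\to\check\bP^2,\qquad \gamma^*\cO(1)=\cO(5H).
\]
The line $\gamma(\sigma)$ contains $\pi(\sigma)$ by Euler's formula. The singular locus of $S_L$ is $\gamma^{-1}(L)$, so every $S_L$ is normal.

The $F_{x_i}$ define a nowhere vanishing section of $\pi^*\Omega_{\bP^2}(6)$ on $\Sigma$, and $c_2(\Omega_{\bP^2}(6))=21$. Hence $\Sigma$ contains no surface, and it has pure dimension $1$. In particular the general $E_y$ and the general $S_L$ are smooth. Put $\check\Delta=\gamma(\Sigma)$. By a \emph{general singular member} we mean $S_L$ for a general point $L$ of some component of $\check\Delta$.

\begin{lemm}\label{lemm:gauss}
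The map $\gamma$ is injective outside a finite set. Moreover, let $\Sigma_1$ be a component of $\Sigma$, and let $e$ be the degree of $\Delta_1=\pi(\Sigma_1)$.
\begin{enumerate}
\item If $\gamma(\sigma)$ is tangent to $\Delta_1$ at $\pi(\sigma)$ for general $\sigma\in\Sigma_1$, then $e\geq6$.
\item If $\Sigma_1\to\Delta_1$ is birational, then this tangency holds. The general order of contact $q$ is $2$ or a power of $p$, and $q\leq5$.
\end{enumerate}
\end{lemm}

\begin{proof}
If the first assertion fails, there are a smooth complete curve $B$ and distinct nonconstant maps $\sigma_1,\sigma_2:B\to\Sigma$ with $\gamma\sigma_1=\gamma\sigma_2$. This common map has degree $5n$, where $n=\deg\sigma_1^*H=\deg\sigma_2^*H$. It is also given by the cross product of $\pi\sigma_1$ and $\pi\sigma_2$, so its degree is at most $2n$, a contradiction.

In (1), $\gamma$ is given by the partial derivatives of the equation of $\Delta_1$, so $5\leq e-1$.

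In (2), tangency holds because $d\pi(T_\sigma X)$ is the direction of $\gamma(\sigma)$. If $q>2$, then $q$ is a power of $p$ dividing $5e$, by Theorem~\ref{theo:quoted}(1). Also $e\leq12$, the degree of the discriminant. Thus $q>5$ forces $q=e$. In that case consider the ruled surface formed by the lines $\gamma(\sigma)$ over the normalization of $\Sigma_1$. Let $h$ be the pullback of $\cO_{\bP^2}(1)$, and let $\Gamma$ be the section of points of contact. The pullback of $\Delta_1$ is $e\Gamma$, so $\Gamma\equiv h$. This contradicts $h\cdot\Gamma=e$ and $h^2=5e$.
\end{proof}

\begin{prop}\label{prop:singular}
A general singular member has exactly one singular point. It is of type $E_8$ if $X$ is exceptional. Otherwise it is of type $A_1$, $A_2$, $A_3$, $A_4$, or $D_4$. Type $D_4$ occurs only if $p=2$ and $X$ has an equation
\begin{equation}\label{eq:D4}
w^2+u^2\ell w=z^3+a_2z^2+u^2b_2z+a_6
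\end{equation}
with $u$ and $\ell$ nonzero linear forms, and then only over the line $u=0$.
\end{prop}

\begin{proof}
There is only one singular point by Lemma~\ref{lemm:gauss}. Let $\sigma$ be a general point of a component $\Sigma_1$, let $L=\gamma(\sigma)$, and let $t$ be a coordinate on $L$ centered at $\pi(\sigma)$.

Suppose that $\sigma$ is a node of its fiber. Then $X$ is formally given by $\xi\eta=g(x)$, where $g$ is a local coordinate on $\bP^2$. So $\Sigma_1\to\Delta_1$ is birational, and $S_L$ is formally $\xi\eta=t^q$ with $q\leq5$. From now on $\sigma$ is a cusp, and $u$ denotes the equation of $\Delta_1$.

\smallskip
\emph{The case $p\neq2,3$.} Take $a_1=a_2=a_3=0$. Then $u$ divides $a_4$ and $a_6$, and $z=w=0$ on $\Sigma_1$. Lemma~\ref{lemm:gauss} gives $e\geq6$. Hence $a_4=0$, and $\Delta_1=\{a_6=0\}$ is a smooth sextic. The singularity is $w^2=z^3+t^q$, where $q=2$ or $q=p=5$. In the first case it is $A_2$. In the second it is $E_8$, and by Theorem~\ref{theo:quoted}(2) this happens exactly when $X$ is exceptional.

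\smallskip
\emph{The case $p=3$.} Take $a_1=a_3=0$. Then $u$ divides $a_2$ and $a_4$, which are not both zero. So $e\leq4$. By Lemma~\ref{lemm:gauss}, $L$ is transverse to $\Delta_1$, and $z|_{\Sigma_1}$ does not lie in $k(\Delta_1)$. Suppose that $Q$ is a square; we derive a contradiction.

The coefficient of $tz$ vanishes, so $(2a_2z+a_4)/u$ vanishes on $\Sigma_1$. Hence $u^2$ divides $a_2$ and $a_4$. It follows that $e\leq2$ and that $\gamma$ is given on $\Sigma_1$ by $da_6$. Choose affine coordinates $(s,y)$ such that $u=y-\epsilon s^2$ with $\epsilon=e-1$, and such that the point of $\Delta_1$ at infinity is general. Write $a_6\equiv f(s)+g(s)u$ modulo $u^2$. The polynomials $f'$ and $g$ have no common zero. Moreover $\deg f'=6e-2$, since $df$ is a section of $\Omega_{\Delta_1}(6)$ which does not vanish at infinity.

Parametrize $L$ so that its first coordinate is $s+gt$. Then $u=-f't-\epsilon g^2t^2$ on $L$. The vanishing of the coefficient of $t^2$ in $Q$ reads
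\[
\tfrac12f''g^2-f'gg'-\epsilon g^3+hf'^2=0,
\]
where $h$ is a regular function on the affine part of $\Sigma_1$.

If $\epsilon=0$, then $\ord f''\geq\ord f'$ at every zero of $f'$. So every zero has multiplicity divisible by $3$, whereas $\deg f'=4$. If $\epsilon=1$, then $f''=2g\neq0$ at every zero of $f'$. So there are ten simple zeros, and the finite residues of $g\,ds/f'$ add up to $10/2$. On the other hand, let $c$ be the coefficient of $sy^5$ in $a_6$. Then $f'=11cs^{10}+\cdots$ and $g=5cs^9+\cdots$, so these residues add up to $5/11$. Since $5\neq5/11$ in $k$, this is a contradiction. Thus the singularity is $A_1$ or $A_2$.

\smallskip
\emph{The case $p=2$.} Now $u$ divides $a_1$ and $a_3$, which are not both zero. Again $L$ is transverse to $\Delta_1$, and $\Sigma_1\to\Delta_1$ is not birational. We may suppose that $Q$ is a square. This means that $\partial_tF_w=\partial_tF_z=0$ at $\sigma$.

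If $a_1\neq0$, we may take $u=a_1$ and translate $z$ so that $a_3=0$. From $F_w=uz$ we get $z=0$ on $\Sigma_1$. From $F_z=uw+z^2+a_4$ we then get $u\mid a_4$ and $w=a_4/u$ on $\Sigma_1$. This makes $\Sigma_1\to\Delta_1$ birational, which is impossible.

So $a_1=0$. Then $\partial_ta_3=0$ gives $a_3=u^2\ell$, with $u$ and $\ell$ linear. The condition $\partial_ta_4=0$ says that on $\Sigma_1$ the gradient of $a_4$ is the product of $(F_{x_0},F_{x_1},F_{x_2})$ with a section of $\cO(-2H)$. Therefore this gradient vanishes along $u=0$, and $a_4$ is a square modulo $u^2$. Translating $z$ gives \eqref{eq:D4}.

It remains to identify the singularity. We have $\Sigma_1=\{u=z=0,\ w^2=a_6\}$, and $\gamma$ is given by $da_6$. So the generic line $L$ is defined over $\kappa=k(\Delta_1)$. Take $t=u$ and expand on $L$, with coefficients in $\kappa$:
\[
a_6=\sum c_it^i,\qquad a_2=\sum\alpha_it^i,\qquad b_2=\sum\beta_it^i,\qquad \ell=\ell_0+\ell_1t.
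\]
Here $c_1=0$, and $c_0$ is not a square in $\kappa$. Let $\theta^2=c_2+\ell_0\sqrt{c_0}$, and replace $w$ by $w+\sqrt{c_0}+\sqrt{\alpha_0}\,z+\theta t$. Then $Q=w^2$, and the cubic is $z^3+\alpha_1tz^2+Bt^2z+Ct^3$, where
\[
B=\beta_0+\ell_0\sqrt{\alpha_0},\qquad C=c_3+\ell_1\sqrt{c_0}+\ell_0\theta.
\]
It has a multiple root only if $C=\alpha_1B$. If $\ell_0\neq0$, then $\alpha_1B\in\kappa^{1/2}$ and $C\notin\kappa^{1/2}$. If $\ell_0=0$, then $\alpha_1B\in\kappa$ and $C\notin\kappa$. So the singularity is $D_4$.
\end{proof}

\section{$H$-lines on del Pezzo threefolds of degree $1$}\label{sec:lines}

Let $\cR_1^\circ\subset\cR_1$ be the open set of horizontal lines lying in smooth members of $|H|$. It is finite \'etale of degree $240$ over $\check\bP^2\setminus\check\Delta$.

This set is dense in $\cR_1$. Indeed, the vertical lines form a curve. A Du Val member contains finitely many horizontal lines, since they give $(-1)$-curves on its minimal resolution. The remaining members are finite in number by Proposition~\ref{prop:singular}, and they are cones over elliptic curves. So the complement of $\cR_1^\circ$ has dimension at most $1$.

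Thus $\cR_1$ is a generically reduced surface, and its components correspond to the orbits on $\Phi$ of the monodromy group $G\subset W(E_8)$.

Let $B$ be a resolution of a component of $\cR_1$, and let $O\subset\Phi$ be the corresponding orbit. Let $\rho:\cU\to B$ be the universal $\bP^1$-bundle, with its map $\ev:\cU\to X$. For general $S\in|H|$, the divisor $Y=\ev^{-1}(S)$ has degree $1$ over $B$ and contains finitely many fibers of $\rho$. So $Y\to B$ is birational. Near the point $[l_r]$, $r\in O$, it is the blow-up of that point, because $\cR_1^\circ\to\check\bP^2$ is \'etale. We denote the exceptional curve by $\wt l_r$. The other contracted curves correspond to vertical lines in $S$.

\begin{lemm}\label{lemm:residual}
Let $A$ be a Cartier divisor on $Y$, and define $n$ by $\ev_*\rho^*\rho_*A\sim nH$ on $X$. Then on $S$ we have
\begin{equation}\label{eq:residual}
nH\sim \ev_*A+\sum_{r\in O}(A\cdot\wt l_r)\,l_r+gH
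\end{equation}
for some $g\in\bZ$. If $A$ is effective and contains no fiber of $\rho$, then $g\geq0$. Moreover $\ev:\cU\to X$ is dominant of degree $|O|/4$, and
\begin{equation}\label{eq:design}
\sum_{r\in O}r=0,\qquad \sum_{r\in O}(v,r)\,r=\frac{|O|}{4}\,v\quad\text{for all }v\in E_8.
\end{equation}
\end{lemm}

\begin{proof}
The restriction of $\rho^*\rho_*A$ to $Y$ is $A+\sum(A\cdot\wt l_r)\wt l_r$ plus a combination of the other contracted curves. Under the stated hypothesis on $A$ this combination is effective. A vertical line in $S$ has class $H$, so pushing forward gives \eqref{eq:residual}.

Let $m\geq0$ be the degree of $\ev$. Apply \eqref{eq:residual} to $A=\ev^*H$ and to $A=\ev^*v$, and project to $H^\perp$. We obtain $\sum r=0$ and $\sum(v,r)r=mv$. Taking the trace gives $2|O|=8m$.
\end{proof}

Next we examine the lines in singular members. For a horizontal line $l\subset S_L$, let $n(l)$ be the length of the subscheme $\{F_z=F_w=0\}$ of $l$. Its support is the set of singular points of $S_L$ on $l$. If $\partial$ is a constant vector field in the variables $x_i$ which is transverse to $L$, then
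\begin{equation}\label{eq:normal}
N_{l/X}=\ker\bigl((\partial F,F_z,F_w):\cO(1)\oplus\cO(2)\oplus\cO(3)\to\cO(6)\bigr).
\end{equation}
Projection to the first summand gives an exact sequence
\[
0\to\cO(n(l)-1)\to N_{l/X}\to\cO(1-n(l))\to0.
\]
So $l$ is unobstructed if $n(l)\leq2$, and free if $n(l)=1$.

\begin{lemm}\label{lemm:unobstructed}
Suppose that $X$ is not exceptional. Every horizontal line $l$ in a general singular member satisfies $n(l)\leq2$.
\end{lemm}

\begin{proof}
We may assume that $l$ contains the singular point. If the fiber is nodal, the surface is $\xi\eta=t^q$ with $q\leq5$. On $l$ the functions $\xi$ and $\eta$ have orders $i$ and $q-i$ for some $i$, and $n(l)=\min(i,q-i)$.

If the fiber is cuspidal, choose coordinates in which $l=\{z=w=0\}$ and the fiber is $w^2=z^3$. Then $a_6=0$ on $L$, and $n(l)=\min(\ord_ta_3,\ord_ta_4)$. If $n(l)\geq2$, then $Q=w^2$, so the singularity is not of type $A$. If $n(l)\geq3$, then the cubic is divisible by $z^2$, so it is not $D_4$ either.
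\end{proof}

Let $S_0$ be a general singular member, and consider a family in $|H|$ over $k[[\tau]]$ with special fiber $S_0$ and smooth generic fiber. A simultaneous resolution identifies the geometric Picard group of the generic fiber with that of the minimal resolution of $S_0$. The exceptional curves generate a root subsystem $\Psi\subset\Phi$, of the same type as the singularity. The limit of $l_r$ is a line in $S_0$, and its Weil divisor class is $H+r$ modulo $\bZ\Psi$. Since a vertical line has class $H$,
\begin{equation}\label{eq:vertical}
\text{the limit of $l_r$ is horizontal whenever $r\notin\Psi$.}
\end{equation}

\begin{lemm}\label{lemm:local}
Suppose that $X$ is not exceptional. Every $\delta\in\Phi$ lies in a subsystem $\Psi$, of the type of some general singular member, with the following property: if $r\in\Phi\setminus\Psi$ and $(r,\delta)=1$, then $r$ and $r-\delta$ lie in the same $G$-orbit.
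\end{lemm}

\begin{proof}
First let $\Psi$ arise from a degeneration as above, and let $\delta\in\Psi$. The limits of $l_r$ and $l_{r-\delta}$ are horizontal by \eqref{eq:vertical}, and they are linearly equivalent on $S_0$. Linearly equivalent points of the generic elliptic fiber are equal, so the two limits coincide. This limit is a smooth point of $\cR_1$ by Lemma~\ref{lemm:unobstructed}. Hence $l_r$ and $l_{r-\delta}$ lie on the same component.

The property is preserved by monodromy, so it remains to show that every orbit meets some such $\Psi$. Fix a component of $\cR_1$ and a general $y\in\bP^2$. Consider the curve of lines $l\in\cR_1^\circ$ in this component for which $y\in\pi(l)$. The component dominates $X$ by Lemma~\ref{lemm:residual}, so the map $l\mapsto l\cap E_y$ is nonconstant on some component of this curve. On its smooth completion, the map takes the value $o$ at some point. There the limit line is vertical, so the limit surface is singular. It is a general singular member, as the pencil of lines through $y$ is general. Now apply \eqref{eq:vertical}.
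\end{proof}

\begin{theo}\label{theo:lines}
If $X$ is not exceptional, then $\cR_1$ is irreducible and its general member is free.
\end{theo}

\begin{proof}
Call a pair of roots $\{r,r'\}$ an \emph{edge} if $(r,r')=1$. Each root lies on $56$ edges. Let $O$ be a $G$-stable set of $n$ roots, and let $c(O)$ be the number of edges with exactly one end in $O$. By Lemma~\ref{lemm:residual} we have $4\mid n$ and
\[
\sum_{r,r'\in O}\bigl((r,r')^2+(r,r')\bigr)=n^2/2.
\]
The summand equals $6,2,0,0,2$ when $(r,r')=2,1,0,-1,-2$. Therefore
\begin{equation}\label{eq:cut}
c(O)=59n-n^2/4+|O\cap(-O)|.
\end{equation}
On the other hand, sort the edges by their differences $\pm\delta$. By Lemma~\ref{lemm:local}, each of the $120$ pairs $\pm\delta$ contributes to $c(O)$ at most the number of $r\in\Psi$ with $(r,\delta)=1$. This number is $2j-2$ for $A_j$, and $8$ for $D_4$. Hence $c(O)\leq960$, and $c(O)\leq720$ if $D_4$ does not occur.

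By \eqref{eq:cut}, every $G$-stable set has $n\leq16$ or $n\geq220$. Adding the orbits one at a time, we see that a single orbit $O$ has $n\geq220$. Since $4\mid n$ and $n$ divides $|W(E_8)|=2^{14}3^55^27$, we have $n=224$ or $n=240$.

Suppose that $n=224$. Then $O=-O$ and $c(O)=896$. So $D_4$ occurs, $p=2$, and $X$ has the form \eqref{eq:D4}. For a linear form $\xi$ not proportional to $u$, the cross product $\xi\times u\in k^3$ represents the point $\xi=u=0$. If the member $\{\xi=0\}$ is smooth, then its horizontal lines avoid $\Sigma$, so their coordinates $z_l(\xi\times u)$ are nonzero. The product of these coordinates over the lines of $O$ is a homogeneous rational function of $\xi$ of degree $2n$, whose divisor is supported on $\check\Delta$. Every component of $\check\Delta$ has degree divisible by $5$, because $\gamma^*\cO(1)=\cO(5H)$ and the degree of $\gamma$ on each component of $\Sigma$ is a power of $2$. Thus $5\mid n$, a contradiction. This proves irreducibility.

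It now suffices to find one free line. Suppose that some general singular member has type $A_j$. Every subsystem $A_j\subset E_8$ with $j\leq4$ lies in an $A_{j+1}$. So there is a root $r\notin\Psi$ whose projection to $\Psi$ is the fundamental weight of an end of the Dynkin diagram. The limit $l$ of $l_r$ is horizontal, and its class shows that its strict transform meets an end of the exceptional chain. The proof of Lemma~\ref{lemm:unobstructed} gives $n(l)=1$, so $l$ is free.

If no general singular member has type $A$, then $X$ has the form \eqref{eq:D4} with $\ell$ proportional to $u$. Let $l_0$ be the limit of $l_r$, where $r$ is neither in $\Psi$ nor orthogonal to it. This is a horizontal line through the singular point. On lines near $l_0$ use the affine coordinate $t=u$. Modulo $t^3$ we have
\[
F_w\equiv0,\qquad F_z\equiv e_0+e_2t^2,\qquad \partial F\equiv g_0+g_1t+g_2t^2 .
\]
If a line of $\cR_1^\circ$ is not free, then \eqref{eq:normal} shows that $\partial F$ lies in the ideal $(F_z,F_w)$, and so $g_0e_2=g_2e_0$. On $l_0$, however, we have $e_0=0$, while $e_2\neq0$ by Lemma~\ref{lemm:unobstructed} and $g_0\neq0$ by smoothness of $X$. So the general line is free.
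\end{proof}

On the exceptional threefold the lines can be written down. Let $\Omega$ denote the set of lines through the geometric generic point of $X$.

\begin{prop}\label{prop:fermatlines}
Suppose that $X$ is exceptional.
\begin{enumerate}
\item $\cR_1$ has exactly two components $\cR_{1,1}$ and $\cR_{1,2}$. Each corresponds to an orbit $O_i=-O_i$ of $120$ roots. No line is free.
\item The set $\Omega_i=\Omega\cap\cR_{1,i}$ has six elements. The Galois group of $k(X)$ acts doubly transitively on each $\Omega_i$, and transitively on $\Omega_1\times\Omega_2$.
\item A general line of either component avoids any given curve in $X$.
\end{enumerate}
\end{prop}

\begin{proof}
On $k^2$ and on $k^3$, put $\beta(x,y)=\sum x_iy_i^5$ and $h(x)=\beta(x,x)$. Then $X$ is $w^2=z^3+h(x)$. The surface $S_L$ is smooth exactly when $\beta$ is nondegenerate on $L$. In that case a nonzero vector $v$ with $\beta(v,L)=0$ is transverse to $L$, and $\partial_vF$ vanishes on $S_L$. By \eqref{eq:normal} and the density of $\cR_1^\circ$, no line is free.

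By Lang's theorem, such an $L$ is the image of a linear map $\phi:k^2\to k^3$ preserving $\beta$. These maps form a torsor over $\check\bP^2\setminus\check\Delta$ under the unitary group of $(k^2,\beta)$, which has order $720$. The surface $w^2=z^3+s^6+t^6$ contains the lines
\[
\lambda_1:(z,w)=(-s^2,\,t^3),\qquad \lambda_2:(z,w)=(3st,\,s^3+t^3).
\]
Their stabilizers are $\mu_2\times\mu_3$ and the symmetric group $\mathfrak S_3$, and $\lambda_i:k^2\to k^2$ is the quotient by the stabilizer. So their orbits have $120$ elements each. The two orbits are distinguished by whether $z$ is a square, so they exhaust the $240$ lines and are stable under $w\mapsto-w$. They define unions of components $\cR_{1,1}$ and $\cR_{1,2}$. Every component dominates $X$, so the rest of (1) will follow from (2).

A line of type $i$ in $\cR_1^\circ$ through a point $(y,z,w)$ is given by a vector $a\in k^2$ with $\lambda_i(a)=(z,w)$, for which there are finitely many choices, together with a map $\phi$ such that $\phi(a)=y$. Extend $a$ to a basis $a,b$. Then $\phi$ is determined by $v=\phi(b)$, subject to prescribed values of $\beta(v,y)$, $\beta(y,v)$, and $\beta(v,v)$.

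We prove (3). If $[y]\notin\bP^2(\bF_{25})$, the first two conditions define an affine line. Suppose that it contains infinitely many solutions, and write it as $v_0+kv_1$ with $v_0$ a solution. Then $h$ is constant on it, so $\beta(v_1,y)=\beta(v_1,v_0)=\beta(v_1,v_1)=0$. This is impossible, since $\beta$ is nondegenerate both on $\langle y,v_0\rangle$ and on $k^3$. So outside finitely many fibers of $\pi$, each point lies on finitely many lines of $\cR_1^\circ$. The lines of $\cR_1^\circ$ meeting those fibers form a curve, and (3) follows.

For (2), let $V=\{h(y)=1\}\subset k^3$, and let $E$ be the elliptic curve $w^2=z^3+1$. It suffices to prove the assertions over the function field of $V\times E$, which contains $k(X)$. Fix $a=(s,t)$ as above. The lines in $\Omega_i$ then correspond bijectively to the solutions $v$. Taking $b=(t^5,-s^5)$, the conditions become
\[
\beta(v,y)=0,\qquad\beta(v,v)=1,\qquad\beta(y,v)=st^{25}-ts^{25}.
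\]
The function $\varphi_i=(st^{25}-ts^{25})^6$ descends to $E$, and has a pole at the origin. At a point where $z=0$, we have $\ord\varphi_1=3$ and $\ord\varphi_2=6$. After a purely inseparable extension, which does not affect Galois groups, $\Omega_i$ is the set of roots of
\begin{equation}\label{eq:sextic}
\Bigl(\sum y_j^{1/5}v_j\Bigr)^6=\varphi_i^{1/5}\,h(v)
\end{equation}
on the projective line $y^\perp=\{\beta(v,y)=0\}$.

At the origin of $E$, these roots specialize to the six distinct points of $y^\perp\cap\{h=0\}$. The monodromy of the line sections of an integral plane curve is doubly transitive, since the pairs of distinct points of the curve form an irreducible variety. A doubly transitive subgroup of $\mathfrak S_6$ has doubly transitive commutator subgroup, so this persists over the cyclic cover $V\to\bP^2$. Hence $|\Omega_i|=6$ and the action on $\Omega_i$ is doubly transitive.

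For general $y$, the two sides of \eqref{eq:sextic} have no common zero $v$. Indeed, such a $v$ would satisfy $\beta(v,y)=\beta(y,v)=\beta(v,v)=0$ and would not be $\bF_{25}$-rational, which forces $[y]=[v]$. Therefore the inertia group along $z=0$ acts on $\Omega_i$ as it does on the sixth roots of $\varphi_i$. It acts trivially on $\Omega_2$ and nontrivially on $\Omega_1$. The two permutation characters thus have the form $1+\chi_1$ and $1+\chi_2$, with $\chi_1\neq\chi_2$ irreducible. Their inner product is $1$, so $\Omega_1\times\Omega_2$ is a single orbit.
\end{proof}

We can now run the dimension count of \cite{CS09} and \cite[Section 7]{LT19} for every $X$. We call a component \emph{birational} if its general member is a map from $\bP^1$ which is birational onto its image.

\begin{prop}\label{prop:dimension}\leavevmode
\begin{enumerate}
\item Every component of $\oM_{0,0}(X,d)$ has dimension $2d$, and its curves cover $X$. For $d\geq2$, the components which are not birational are those of $\cN_d$, and they correspond bijectively to the components of $\cR_1$.
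\item Let $M_1$ and $M_2$ be components of degrees $d_1$ and $d_2$, and put $d=d_1+d_2$. Every component of $M_1^{(1)}\times_XM_2^{(1)}$ has dimension $2d-1$ and dominates $X$.
\item For $d\geq3$, every component of $\oM_{0,0}(X,d)$ meets the boundary.
\end{enumerate}
\end{prop}

\begin{proof}
A general line of any component avoids any given curve, by freeness or by Proposition~\ref{prop:fermatlines}(3). Also, no curve contains infinitely many lines. Hence $\oM_{0,1}(X,1)\to X$ contracts no surface. So there is a finite set $Z\subset X$ such that $\dim M_{1,x}\leq\epsilon_x$, where $\epsilon_x=1$ for $x\in Z$ and $\epsilon_x=0$ otherwise.

We show by induction that $\dim M_{d,x}\leq2d-2+\epsilon_x$, and that the boundary of $M_{d,x}$ has dimension at most $2d-3+\epsilon_x$. A boundary point consists of a map in $M_{d_1,x}$, a second point on it with image $x'$, and a map in $M_{d_2,x'}$. The first two data vary in dimension at most $2d_1-1+\epsilon_x$. When $x'\in Z$, they vary in dimension at most $2d_1-2+\epsilon_x$, because there are finitely many choices of the second point unless the first map is in the boundary. In both cases the total is at most $2d-3+\epsilon_x$. A component of $M_{d,x}$ which meets the boundary therefore has dimension at most $2d-2+\epsilon_x$. A component which does not meet it has dimension at most $2$, by Lemma~\ref{lemm:bb}. This completes the induction.

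These bounds give (2), (3), and the first assertion of (1). They also show that no component lies in the boundary. Finally, the maps from $\bP^1$ which have degree $e$ onto their image vary in dimension at most $2d/e+2e-2$. This is less than $2d$ for $1<e<d$. For $e=d$, each component of $\cR_1$ gives an irreducible family of dimension $2d$.
\end{proof}

We write $[M_1,M_2]\subset\oM_{0,0}(X,d)$ for the image of $M_1^{(1)}\times_XM_2^{(1)}$ under gluing.

\section{$H$-conics on del Pezzo threefolds of degree $1$}\label{sec:conics}

Conics move in too small a family for Lemma~\ref{lemm:bb} to apply. We break them by restricting to a member of $|H|$.

\begin{lemm}\label{lemm:break}
For $d\geq2$, every component $M$ of $\oM_{0,0}(X,d)$ contains a component of some $[M_1,M_2]$.
\end{lemm}

\begin{proof}
By Proposition~\ref{prop:dimension}, it suffices to show that $M$ meets the boundary, and we may assume that $d=2$ and that $M$ is birational. Suppose that it does not. Over a finite cover $W$ of $M$, the family is a projective bundle $\rho:P\to W$ with a map $f:P\to X$.

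Put $\kappa=c_1(T_{P/W})$. Then $\kappa^2=\rho^*\theta$ for a class $\theta$ of codimension $2$, and $f^*H=\kappa+\rho^*\lambda$ for a divisor class $\lambda$. The class $4\lambda=\rho_*f^*H^2$ is a positive multiple of the pullback of an ample class on the Chow variety, so $\lambda^4>0$. From $0=\rho_*f^*H^4=8\lambda\theta+8\lambda^3$, we find that the rank $3$ bundle $\mathcal V=\rho_*f^*\cO(H)$ satisfies
\[
c_3(\mathcal V)=\lambda(\lambda^2-\theta)=2\lambda^3.
\]
The equation of a smooth $S\in|H|$ gives a section of $\mathcal V$. Its zero locus supports $c_3(\mathcal V)$, so it contains a complete curve of nonzero $\lambda$-degree. Over the normalization of this curve we obtain a ruled surface which maps to $S$. The map is surjective, since $f^*H^2\neq0$ on this surface. This is impossible, because the Picard numbers are $2$ and $9$.
\end{proof}

\begin{theo}\label{theo:incidence}
Suppose that $X$ is not exceptional, and let $l$ be the geometric generic line. Then the curve $C_l$ of pointed lines $(l',x)$ with $l'\neq l$ and $x\in l$ is irreducible.
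\end{theo}

\begin{proof}
We use the notation of Lemma~\ref{lemm:residual}, where now $O=\Phi$ and $S$ is the member of $|H|$ containing $l$. The map $\ev:\cU\to X$ has degree $60$, and it is \'etale on the union $\cU'$ of the free lines. The free line $l$ avoids the codimension $2$ locus over which $\ev$ is not finite and flat. So $\ev^{-1}(l)=\wt l\sqcup C_l$, and $C_l\to l$ is finite, flat, and generically \'etale of degree $59$.

We first show that $C_l$ is connected. Suppose that $C_l=C_1\sqcup C_2$, where $C_i$ has degree $m_i>0$ over $l$. Each $C_i$ is a Cartier divisor on $Y$. Put
\[
D_i=\rho_*C_i,\qquad T_i=\ev_*\rho^*D_i\sim n_iH.
\]
The projection formula gives $n_i=T_i\cdot l=D_i\cdot(D_1+D_2)$.

For a $(-1)$-curve $l'\neq l$ on $S$, let $\mu_i(l')=C_i\cdot\wt l'$. This is the multiplicity of $D_i$ at $[l']$, and $\mu_1(l')+\mu_2(l')=l\cdot l'$. Let $N_{ij}$ be the sum of the $\mu_i(l')$ over those $l'$ with $l\cdot l'=j$. Thus $N_{1j}+N_{2j}=126,\,112,\,3$ for $j=1,2,3$. Apply \eqref{eq:residual} to $C_i$, and intersect with $H$ and with $l$. This gives
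\[
2m_i=N_{i2}+2N_{i3},\qquad n_i\geq\nu_i:=m_i+\sum_jN_{ij}=N_{i1}+\tfrac32N_{i2}+2N_{i3}.
\]
We have $\nu_1+\nu_2=300$, and we may assume that $\nu_1\leq150$.

A line which is not a $(-1)$-curve of $S$ meets $l$ in at most one point of its normalization. Since $C_1$ and $C_2$ are disjoint, $D_1$ and $D_2$ meet only at the points $[l']$, and one blow-up separates them. Hence
\[
I:=D_1\cdot D_2=\sum_{l'}\mu_1(l')\mu_2(l')\leq\min(56,N_{12})+N_{13}N_{23}.
\]
As $N_{13}N_{23}\leq\min(2,\frac43N_{13}+\frac23)$, we obtain $I\leq58$ and $I\leq\frac23(\nu_1+1)$. On the other hand, the Hodge index theorem on $B$ gives $(n_1-I)(n_1+n_2)\leq n_1^2$, that is,
\begin{equation}\label{eq:hodge}
I\geq\frac{n_1n_2}{n_1+n_2}\geq\frac{\nu_1(300-\nu_1)}{300}.
\end{equation}
The first upper bound for $I$ yields $\nu_1\leq78$. The second yields $\nu_1(100-\nu_1)\leq200$. So $\nu_1\leq2$. It follows that $m_1=N_{13}=1$, $N_{11}=N_{12}=0$, and $I=2$. Then \eqref{eq:hodge} gives $n_1=2$.

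Let $l^*$ be the unique $(-1)$-curve with $l\cdot l^*=3$. We have shown that $T_1\in|2H|$ and $T_1|_S=l+l^*$. In particular $o\notin T_1$, so $T_1$ has an equation $z=q(x)$. Since $X$ is smooth, $F_z$ vanishes at no singular point of $T_1$, so the singular locus of $T_1$ is finite. Thus $T_1$ is normal, with trivial canonical class. But $C_1\cong\bP^1$, and the Hirzebruch surface $P=\cU\times_BC_1$ maps birationally onto $T_1$. Since $-K_P$ is big, we get $K_{T_1}\cdot H=K_P\cdot\ev^*H<0$. This contradiction shows that $C_l$ is connected.

Let $R$ be the complement of the diagonal in $\cU'\times_X\cU$. It is \'etale over the second factor. So it is smooth, and each of its components dominates both factors. The curve $C_l$ is the geometric generic fiber of $R\to\cU'\to B$. Hence $R$ is connected, and so irreducible. Therefore the components of $C_l$ are Galois conjugate, and they have equal intersection numbers with $\ev^*H$ and with $\wt{l^*}$. The totals are $59$ and $3$, which are coprime. So there is only one component.
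\end{proof}

On the exceptional threefold the analogous curve is reducible. We connect the pairs of lines through pencils of conics instead.

\begin{prop}\label{prop:fermatconics}
If $X$ is exceptional, then $\oM_{0,0}(X,2)$ has exactly one birational component.
\end{prop}

\begin{proof}
By Propositions~\ref{prop:fermatlines}(2) and~\ref{prop:dimension}(2), the boundary has five components. Two are diagonal: they parametrize a line of $\cR_{1,i}$ glued to itself. The others, $D_{11}$, $D_{12}$, and $D_{22}$, parametrize pairs of distinct lines of the indicated types.

We claim that no birational component contains a diagonal one. The map $\cR_{1,i}^{(1)}\to X$ has degree $30$ and separable degree $6$. So the boundary divisor of the stack has multiplicity $5$ along each diagonal component. By the length formula \cite[Lemma A.2.7]{Ful98}, it suffices to show that the stack has multiplicity at least $5$ along each component of $\cN_2$.

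Let $(x,z,w)$ be a general double cover of a line in $S_L$, so that $x$ is a triple of binary quadratic forms spanning a pencil. Choose a quadratic form $q$ outside this pencil, and a nonzero vector $v$ with $\beta(v,L)=0$. Then $(x+\varepsilon qv,z,w)$ is a map to $X$ over $k[\varepsilon]/(\varepsilon^5)$. The determinant of the three quadratic forms vanishes on the reduced locus $\cN_2$, and on this deformation it is a nonzero multiple of $\varepsilon$. So it is a nilpotent function whose fourth power is nonzero at a general point of $\cN_2$. This proves the claim.

By Lemma~\ref{lemm:break}, every birational component therefore contains some $D_{ij}$. Let $S\in|H|$ be general. A pair of $(-1)$-curves with $l\cdot l'=1$ is unobstructed in $S$, and hence in $X$, as $N_{S/X}$ is ample. These pairs are partitioned into sets of seven, namely the singular members of the conic pencils $|l+l'|$. The seven pairs of one pencil lie on the same component, which is birational.

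By \eqref{eq:design}, we have $\sum_{r'\in O_j}(r,r')^2=60$ for every root $r$. So a root is orthogonal to $66$ roots of its own orbit and to $60$ roots of the other. The numbers of our pairs in $D_{11}$, $D_{12}$, and $D_{22}$ are therefore $3960$, $7200$, and $3960$. In particular each $D_{ij}$ lies on a unique component. None of these numbers is divisible by $7$, so each of the three types shares a pencil with another type. Hence the three components coincide.
\end{proof}

\section{Rational curves of higher degree}\label{sec:higher}

The assertions of Theorem~\ref{theo:main} about the dimension, the lines, and $\cN_d$ follow from Theorem~\ref{theo:lines} and Propositions~\ref{prop:fermatlines} and~\ref{prop:dimension}. It remains to show that there is a unique birational component, that it contains a free curve, and that its evaluation map has irreducible general fiber.

\begin{proof}[Proof of Theorem~\ref{theo:main} when $X$ is not exceptional]
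Let $x$ be the geometric generic point of $X$. The set $\Omega$ consists of $60$ free lines, and Theorem~\ref{theo:incidence} applies to each of them. A \emph{star} in $M_{d,x}$ consists of $d$ lines of $\Omega$, not necessarily distinct, attached at $x$ to a contracted curve carrying the marked point. For $d=1$ a star is just a line of $\Omega$.

The pullback of $T_X$ to a star is globally generated. So a star is a smooth point of the fiber over $x$ of the stack, and it lies on only one component of $M_{d,x}$. This component depends only on the multiset of lines, because $\oM_{0,d+1}$ is irreducible. We write multisets additively, and write $A\approx A'$ if they give the same component.

We show by induction that every component of $M_{d,x}$ contains a star. Let $M$ be a component of $\oM_{0,0}(X,d)$ with $d\geq2$. By Lemma~\ref{lemm:break} and Proposition~\ref{prop:dimension}(2), the fiber of $M^{(1)}$ over $x$ contains all gluings of a component of $M_{d_1,x}$ with a component of $M_{d_2,x}$. So it contains a star. The components of this fiber are Galois conjugate, so each of them contains one.

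If $A\approx A'$, then $A+A''\approx A'+A''$: attach a fixed star to every member of the component containing $A$ and $A'$. Next let $a,b,c\in\Omega$ with $b,c\neq a$. Keep the line $a$ marked at $x$, and attach a second line which varies in the irreducible curve $C_a$. This family contains the stars $a+b$ and $a+c$, so
\[
a+b\approx a+c .
\]
In particular all pairs of distinct lines are equivalent.

Fix $a\neq b$. Any multiset with two distinct elements is equivalent to one of the form $a+b+A''$. Using $a$, we replace each copy of $b$ in $A''$ by a third line. Using $b$, we then replace each element of $A''$ by $a$. Thus every such multiset is equivalent to $(d-1)a+b$.

The remaining stars $da$ lie over $\cN_d$, and the star $(d-1)a+b$ does not. Hence exactly one component of $M_{d,x}$ does not lie over $\cN_d$. This proves that there is a unique birational component $\cR_d$, and that $\cR_d^{(1)}\to X$ has irreducible general fiber. Its general member is free because it contains a star.
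\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main} when $X$ is exceptional]
We first show that uniqueness of the birational component in degree $d$ implies the other two assertions. A general $S\in|H|$ has a base point free linear system $\Lambda$ whose general member is a smooth rational curve of degree $d$. For instance, pull back from $\bF_0$ or $\bF_1$ a system of sections of self-intersection $d-2$. These curves are free in $S$, hence in $X$, and they lie in $\cR_d$.

Let $X'\to X$ be the normalization of $X$ in the algebraic closure of $k(X)$ in $k(\cR_d^{(1)})$. It is separable, and the locus of pointed free curves maps to $X'$. The universal curve of $\Lambda$ is a projective bundle over $S$, so it induces a rational section of $X'\times_XS\to S$. But $X'\times_XS$ is irreducible by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}, and it is generically \'etale over $S$. So $X'=X$, and the general fiber of $\cR_d^{(1)}\to X$ is irreducible.

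We now prove uniqueness by induction, starting from Proposition~\ref{prop:fermatconics}. Let $d\geq3$. By the inductive hypothesis and Proposition~\ref{prop:dimension}(2), the loci
\begin{equation}\label{eq:divisors}
[\cR_{1,i},\cR_{d-1}]\quad(i=1,2),\qquad[\cR_e,\cR_{d-e}]\quad(2\leq e\leq d-2)
\end{equation}
are irreducible. Their general members are unobstructed, so each locus lies on a unique component, which is birational.

We claim that every birational component $M$ contains one of these loci. Otherwise every component of the boundary of $M$ has a factor in some $\cN_e$. Since a cover can vary with fixed image, the boundary of $M$ then maps to a subset of codimension at least $2$ in the image $M'$ of $M$ in the Chow variety. The variety of triples $(C,x_1,x_2)$ with $C\in M'$ and $x_1,x_2\in C$ has dimension $2d+2\geq8$. A general fiber of its map onto its image in $X\times X$ has dimension at least $2$, and meets the image of the boundary in codimension at least $2$. So this fiber contains a complete curve avoiding that image. Lifting the curve to $M$ contradicts Lemma~\ref{lemm:bb}.

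It remains to connect the loci \eqref{eq:divisors}. Let $d=3$. The graph of edges on $\Phi$ is connected, so a general $S$ contains disjoint lines $l_1\in\cR_{1,1}$ and $l_2\in\cR_{1,2}$. Choose a birational morphism $S\to\bP^2$ contracting both. For each $i$, the pullback of the net of lines has a member consisting of $l_i$ and a smooth conic. This member is an unobstructed point of $[\cR_{1,i},\cR_2]$. So both loci lie on the same component.

Let $d\geq4$, and fix $e$ and $i$. Take an unobstructed union $l\cup C'$ of two distinct general curves, where $l\in\cR_{1,i}$ and $C'$ is birational of degree $e-1$. Such unions were exhibited in Proposition~\ref{prop:fermatconics} for $e=2$, and for $e>2$ the curve $C'$ is free. Attach a free curve $C''\in\cR_{d-e}$ at a general point of $C'$. The resulting chain is unobstructed. By induction $l\cup C'\in\cR_e$ and $C'\cup C''\in\cR_{d-1}$, so the chain lies in both $[\cR_e,\cR_{d-e}]$ and $[\cR_{1,i},\cR_{d-1}]$. Thus all the loci \eqref{eq:divisors} lie on one component.
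\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Geometric Manin's conjecture}

This conjecture discards the families of curves which come from certain generically finite maps to $X$, and counts those that remain. For our threefolds the division takes a simple form in every characteristic.

\begin{coro}
For $d\geq2$, $\cR_d$ is the only component $M$ of $\oM_{0,0}(X,d)$ such that $M^{(1)}\to X$ does not factor rationally through a generically finite map $X'\to X$ of degree at least $2$.
\end{coro}

\begin{proof}
The evaluation map of $\cR_d$ is separable and has irreducible general fiber, so $k(X)$ is algebraically closed in $k(\cR_d^{(1)})$. Every other component factors through a universal family of lines, which has degree $60$ or $30$ over $X$.
\end{proof}

\subsection{Counting rational curves over finite fields}

\begin{coro}
Suppose that $X$ is defined over $\bF_q$, and fix $d\geq2$. As $n\to\infty$, the number of morphisms $\bP^1\to X$ over $\bF_{q^n}$ which have $H$-degree $d$ and are birational onto their image is
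\[
q^{n(2d+3)}\bigl(1+O(q^{-n/2})\bigr).
\]
\end{coro}

\begin{proof}
By Theorem~\ref{theo:main}, these morphisms form a geometrically irreducible scheme of dimension $2d+3$. The Lang--Weil estimate gives the result.
\end{proof}

\end{document}
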